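\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Gr}{\operatorname{\sf Gr}}
\newcommand{\gr}{\operatorname{\sf gr}}
\newcommand{\Qcoh}{\operatorname{\sf Qcoh}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Smoothness of non-commutative quadrics]{Smoothness of non-commutative quadrics\\ via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
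Smith and Van den Bergh attach a finite dimensional algebra $C(A)$ to a non-commutative quadric surface $Q=\Proj A$, and prove that $Q$ is smooth exactly when $C(A)$ is semisimple. We give a short proof, valid in every dimension and over every field, that needs neither Cohen-Macaulay modules nor derived categories. The Koszul complex of a graded $A$-module is eventually periodic. Its periodic continuation is a complex of $C(A)$-modules, and the high Ext groups over $A$ are homotopy classes of maps between such complexes. Both implications follow from this one formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $S$ be a noetherian, Koszul, Artin-Schelter regular algebra of dimension $n\ge 2$, and let $z\in S_2$ be central and regular. Then $A=S/(z)$ is the coordinate ring of a non-commutative quadric $Q=\Proj A$. The quadratic dual $A^!$ has a distinguished central element $w$ of degree two, and
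$$
C(A):=A^![w^{-1}]_0
$$
generalizes the even Clifford algebra of a quadratic form.

Theorem \ref{thm.main} states that $Q$ is smooth if and only if $C(A)$ is semisimple, and that a smooth $Q$ has global dimension $n-2$. For quadric surfaces this criterion is the main theorem of Smith and Van den Bergh \cite[Thm.~5.6]{SV}. Our purpose is to give it a simpler proof.

\subsection{}
The argument in \cite{SV} rests on Buchweitz's duality between the stable category of maximal Cohen-Macaulay $A$-modules and the bounded derived category of $C(A)$. To show that smoothness implies semisimplicity, it also determines the simple $C(A)$-modules in the surface case and applies Serre duality on $Q$.

He and Ye \cite[Thm.~0.2]{HY} and Mori and Ueyama \cite[Thm.~5.5]{MU} extended the criterion to higher dimensions, the latter allowing $z$ to be normal. Their proofs also pass through that duality. Thus it is the proof given here that is new, rather than the generality.

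\subsection{}
Put $\Lambda=A^![w^{-1}]$. Graded $\Lambda$-modules are the same as $C(A)$-modules, and $\Lambda_i=A^!_i$ for $i\ge n-1$. Writing $\Lambda$ in place of $A^!$ in the Koszul complex of a graded $A$-module $M$ produces a complex $TM$ of projective $\Lambda$-modules. A comparison of terms shows that
$$
\Ext^i_{\Gr A}(M,N)\cong\{\hbox{homotopy classes of maps } TM\to TN[i]\}
\qquad\hbox{for } i\ge n.
$$

If $C(A)$ is semisimple, then $TN$ is homotopy equivalent to its cohomology, which is bounded. So it receives no non-zero homotopy class from a complex that starts far enough to the right, and this makes $Q$ smooth. If $Q$ is smooth, then the identity map of $TN$ is null-homotopic far to the right. Since every finite dimensional $C(A)$-module is resolved by some $TN$, every such module is then projective.

\subsection{}
The ingredients have a history. The functor $T$ is the Bernstein-Gelfand-Gelfand functor \cite{BGG}, \cite{BGS}, \cite{EFS} with $w$ inverted, and the displayed formula is a version of the full faithfulness of that functor. Periodicity over hypersurfaces goes back to Eisenbud \cite{E}. The passage from Clifford modules to linear matrix factorizations, used in Lemma \ref{lem.resolve}, is due to Buchweitz, Eisenbud and Herzog \cite{BEH}; Goetz \cite{G} develops it for non-commutative quadrics. The facts in Section \ref{sect.quadrics} are known from \cite{ST}, \cite[Lemma 5.1]{SV} and \cite{HY}, and the proof of Lemma \ref{lem.Lambda}(3) is that of He and Ye. We prove them all, so that the only results quoted are the general ones in Section \ref{sect.prelim} and, to match our hypotheses with those of \cite{SV}, one theorem from \cite{ATV}.

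\subsection{}
Section \ref{sect.rulings} is not needed for the theorem. It recovers the geometric form of the criterion in \cite{SV}, according to which a quadric surface is smooth precisely when it has two rulings.

\section{Preliminaries}
\label{sect.prelim}

{\it We work over an arbitrary field $k$. Unadorned tensor products are over $k$.}

\subsection{Graded modules}
For a connected graded algebra $A$, let $\Gr A$ be the category of graded right modules and degree-preserving maps, and $\gr A$ the subcategory of finitely generated modules. Shifts are defined by $M(j)_i=M_{i+j}$, and $H_A(t)$ is the Hilbert series.

A $\ZZ$-graded algebra $\Lambda$ is {\sf strongly graded} if $1\in\Lambda_1\Lambda_{-1}\cap\Lambda_{-1}\Lambda_1$. In that case $X\mapsto X_0$ is an equivalence from graded $\Lambda$-modules to $\Lambda_0$-modules, with inverse $\Lambda\otimes_{\Lambda_0}-$ \cite{D}.

\subsection{Non-commutative spaces}
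Suppose $A$ is noetherian. The space $Q=\Proj A$ is given by the category $\Qcoh Q$, the quotient of $\Gr A$ by the direct limits of finite dimensional modules. Let $\pi$ be the quotient functor. The {\sf global dimension} of $Q$ is the supremum of those $i$ for which $\Ext^i_Q(-,-)$ is non-zero on $\Qcoh Q$, and $Q$ is {\sf smooth} if this is finite. By \cite[Prop.~7.2]{AZ},
\begin{equation}
\label{eq.AZ}
\Ext^i_Q(\pi M,\pi N)\cong\varinjlim_m \Ext^i_{\Gr A}(M_{\ge m},N)
\qquad\hbox{for } M\in\gr A,\ N\in\Gr A.
\end{equation}

\subsection{Koszul algebras}
\label{sect.koszul}
If $\Gamma$ is a graded algebra with finite dimensional components, then $\Gamma^*=\bigoplus_i\Gamma_i^*$ is a graded bimodule, with $\Gamma_i^*$ in degree $-i$ and $(\lambda f\mu)(\nu)=f(\mu\nu\lambda)$.

Let $A=k\langle V\rangle/(R)$ be a Koszul algebra and $A^!=k\langle V^*\rangle/(R^\perp)$ its dual. Then $A^!_2=R^*$ and $H_A(-t)H_{A^!}(t)=1$ \cite{BGS}. Fix dual bases $\{x_\alpha\}$ of $V$ and $\{\xi_\alpha\}$ of $V^*$.

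Tensoring $M\in\Gr A$ with the Koszul bimodule resolution of $A$ \cite[Sect.~3]{VdB} gives a free resolution of $M$. Its $i^{\rm th}$ term is $M\otimes(A^!_i)^*\otimes A$, with $M_m\otimes (A^!_i)^*$ placed in degree $m+i$, and its differential is
$$
u\otimes f\otimes a\mapsto\sum_\alpha\bigl(u\otimes\xi_\alpha f\otimes x_\alpha a+(-1)^i\,ux_\alpha\otimes f\xi_\alpha\otimes a\bigr).
$$
This has two consequences.
\begin{enumerate}
\item[(K1)]
The groups $\Ext^i_{\Gr A}(M,N)$ are the cohomology of the complex with $i^{\rm th}$ term $\prod_m\Hom_k(M_m\otimes(A^!_i)^*,N_{m+i})$ and differential
\begin{equation}
\label{eq.D}
(D\phi)(u\otimes f)=\sum_\alpha\bigl(\phi(u\otimes\xi_\alpha f)x_\alpha-(-1)^i\phi(ux_\alpha\otimes f\xi_\alpha)\bigr).
\end{equation}
\item[(K2)]
The space $\Tor^A_i(M,k)_{m+i}$ is the homology at $M_m\otimes(A^!_i)^*$ of the differential $u\otimes f\mapsto\sum_\alpha ux_\alpha\otimes f\xi_\alpha$.
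\end{enumerate}

\subsection{Regular algebras}
\label{sect.regular}
A connected graded algebra $S$ is {\sf Artin-Schelter regular} of dimension $n$ if it has global dimension $n$ and, on each side, $\bigoplus_j\Ext^i_{\Gr S}(k,S(j))$ is zero for $i\ne n$ and one-dimensional for $i=n$. If $S$ is also Koszul, then $S^!$ is Frobenius \cite[Prop.~5.10]{Sm}. That is, $S^!_i=0$ for $i>n$, and the products $S^!_i\times S^!_{n-i}\to S^!_n\cong k$ are perfect pairings.

In particular, if $f$ spans $(S^!_n)^*$, then the $f\xi_\alpha$ are linearly independent. So (K2) identifies $\Tor^S_n(M,k)$ with the socle of $M$. Hence a module in $\gr S$ with zero socle has projective dimension less than $n$.

\subsection{Change of rings}
Let $z\in S_2$ be central and regular, and $A=S/(z)$. Since $A$ has the resolution $0\to S(-2)\to S\to A\to0$, the change of rings spectral sequence for Ext \cite[Exer.~5.6.3]{W} has two rows. For $M,N\in\Gr A$ it is the exact sequence
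\begin{multline}
\label{eq.rings}
\cdots\to\Ext^{i-2}_{\Gr A}(M,N(2))\to\Ext^i_{\Gr A}(M,N)\to\Ext^i_{\Gr S}(M,N)\\
\to\Ext^{i-1}_{\Gr A}(M,N(2))\to\Ext^{i+1}_{\Gr A}(M,N)\to\cdots.
\end{multline}
With $S(j-2)$ as second argument, the spectral sequence gives Rees's isomorphism
\begin{equation}
\label{eq.rees}
\Ext^i_{\Gr A}(k,A(j))\cong\Ext^{i+1}_{\Gr S}(k,S(j-2)).
\end{equation}

\section{Quadrics and their Clifford algebras}
\label{sect.quadrics}

\subsection{Notation and hypotheses}
From now on $S$ is a noetherian, Koszul, Artin-Schelter regular algebra of dimension $n\ge2$, the element $z\in S_2$ is central and regular, $A=S/(z)$, and $Q=\Proj A$.

This includes the setting of \cite[Thm.~5.6]{SV}, where $S$ is noetherian, Gorenstein and Koszul with $H_S(t)=(1-t)^{-4}$, and $z\ne0$. Indeed, there $H_{S^!}(t)=(1+t)^4$, so $S$ is Artin-Schelter regular of dimension four. A noetherian Artin-Schelter regular algebra of global and Gelfand-Kirillov dimension four is a domain \cite[Thm.~3.9]{ATV}, so $z$ is regular.

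\begin{lemma}
\label{lem.tor}
Let $M\in\gr A$ and $m\in\ZZ$. If $\Tor_i^S(M,k)_{m+i}=0$ for all $i$, then $\Tor_i^A(M,k)_{m+i}=0$ for all $i$. In particular, $A$ is Koszul.
\end{lemma}
\begin{pf}
Over either ring, the dual of $\Tor_i(M,k)_{m+i}$ is $\Ext^i(M,k(-m-i))$. Use the first three terms of (\ref{eq.rings}) with $N=k(-m-i)$, and induct on $i$. For the last statement take $M=k$ and $m\ne0$.
\end{pf}

\subsection{The algebra $C(A)$}
Let $R\subset V\otimes V$ be the space of relations of $A$. The multiplication map $R\to S_2$ has image $kz$, so it is $r\mapsto w(r)z$ for a unique $w\in R^*=A^!_2$. Equivalently, the element $\delta=\sum_\alpha x_\alpha\otimes\xi_\alpha$ of $S\otimes A^!$ satisfies
\begin{equation}
\label{eq.delta}
\delta^2=z\otimes w.
\end{equation}
The kernel of $w$ is the space of relations of $S$, so $A^!/(w)=S^!$.

\begin{lemma}
The element $w$ is central and regular.
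\end{lemma}
\begin{pf}
Because $\delta$ commutes with $\delta^2$, we have $\sum zx_\alpha\otimes(w\xi_\alpha-\xi_\alpha w)=0$. The $zx_\alpha$ are linearly independent, so $w$ is central. From $H_A=(1-t^2)H_S$ we get $H_{S^!}=(1-t^2)H_{A^!}$. Thus $wA^!$ has Hilbert series $t^2H_{A^!}$, and $w$ is regular.
\end{pf}

We set
$$
\Lambda:=A^![w^{-1}]\qquad\hbox{and}\qquad C(A):=\Lambda_0.
$$
{\it All $\Lambda$-modules will be graded left modules, and their maps preserve degree.}

\begin{lemma}
\label{lem.Lambda}
The algebra $\Lambda$ has the following properties:
\begin{enumerate}
\item $\Lambda_i=A^!_i$ for $i\ge n-1$, so every $\Lambda_i$ is finite dimensional;
\item $X\mapsto X_0$ is an equivalence from $\Lambda$-modules to left $C(A)$-modules;
\item $\Lambda^*\cong\Lambda(n)$ as $\Lambda$-modules.
\end{enumerate}
\end{lemma}
\begin{pf}
(1) If $i\ge n-1$, then $S^!_{i+2}=0$, so $wA^!_i=A^!_{i+2}$.

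(2) Since $w\in\Lambda_1\Lambda_1$ is a central unit, $\Lambda$ is strongly graded.

(3) Let $\theta\in\Lambda^*$ be the functional $\Lambda_n=A^!_n\to S^!_n\cong k$. A non-zero homogeneous $\lambda\in\Lambda$ can be written as $w^pb$, where $p\in\ZZ$ and $b\in A^!$ has non-zero image in $S^!$. As $S^!$ is Frobenius, $\theta(cb)\ne0$ for some homogeneous $c\in A^!$. Then $(\lambda\theta)(w^{-p}c)\ne0$. So $\lambda\mapsto\lambda\theta$ embeds $\Lambda_i$ in $\Lambda_{n-i}^*$ for every $i$. Exchanging $i$ and $n-i$ shows that these spaces have the same dimension.
\end{pf}

\section{The periodic Koszul complex}

\subsection{The functor $T$}
For $M\in\Gr A$, define a cochain complex $TM$ of $\Lambda$-modules by
$$
(TM)^m:=M_m\otimes\Lambda^*(m),\qquad
\partial(u\otimes f):=\sum_\alpha ux_\alpha\otimes f\xi_\alpha.
$$
Here $\Lambda$ acts on the second factor, and $M_m\otimes\Lambda_i^*$ is the component of degree $-m-i$. We have $\partial^2=0$ by (\ref{eq.delta}). The terms of $TM$ are projective by Lemma \ref{lem.Lambda}(3). The complex $T(M_{\ge m})$ is obtained from $TM$ by deleting the terms in cohomological degree less than $m$.

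The module $\Lambda^*$ is coinduced. So for any $\Lambda$-module $Y$, evaluation at $1\in\Lambda$ gives a bijection
\begin{equation}
\label{eq.adj}
\Hom_\Lambda(Y,(TN)^m)\cong\Hom_k(Y_{-m},N_m).
\end{equation}
If $g$ corresponds to $\phi$, then $\partial g$ corresponds to
\begin{equation}
\label{eq.adj.d}
y\mapsto\sum_\alpha\phi(\xi_\alpha y)x_\alpha,
\end{equation}
because $(f\xi_\alpha)(1)=f(\xi_\alpha)=(\xi_\alpha f)(1)$.

We write $[-,-]$ for homotopy classes of maps between complexes of $\Lambda$-modules.

\begin{proposition}
\label{prop.ext}
For $M,N\in\Gr A$ and $i\ge n$, there is a natural isomorphism
$$
\Ext^i_{\Gr A}(M,N)\cong\bigl[TM,TN[i]\bigr].
$$
\end{proposition}
\begin{pf}
The right-hand side is the $i^{\rm th}$ cohomology of the Hom complex, whose differential is $g\mapsto\partial g-(-1)^ig\partial$. By (\ref{eq.adj}), its $i^{\rm th}$ term is
$$
\prod_m\Hom_\Lambda\bigl((TM)^m,(TN)^{m+i}\bigr)\cong\prod_m\Hom_k(M_m\otimes\Lambda_i^*,N_{m+i}),
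$$
and by (\ref{eq.adj.d}) the differential is given by (\ref{eq.D}). Since $\Lambda_i=A^!_i$ for $i\ge n-1$, this complex coincides with the one in (K1) from degree $n-1$ onwards.
\end{pf}

\subsection{The cohomology of $TN$}
In the same way, (K2) gives
\begin{equation}
\label{eq.H}
H^m(TN)_{-m-i}\cong\Tor^A_i(N,k)_{m+i}\qquad\hbox{for } i\ge n.
\end{equation}
Since $w$ acts bijectively on $H^m(TN)$, every component of $H^m(TN)$ is isomorphic to one of these.

\begin{lemma}
\label{lem.bounded}
If $N\in\gr A$, then $H^m(TN)=0$ for $m\gg0$.
\end{lemma}
\begin{pf}
As $S$ is noetherian of finite global dimension, $\bigoplus_i\Tor^S_i(N,k)$ is finite dimensional. Apply Lemma \ref{lem.tor} and (\ref{eq.H}).
\end{pf}

\begin{lemma}
\label{lem.resolve}
For each $\Lambda$-module $X$ with finite dimensional components there is a module $N=N_X\in\gr A$ and an exact sequence
$$
0\to X\to(TN)^0\to(TN)^1\to\cdots.
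$$
\end{lemma}
\begin{pf}
Define $d:X_i\otimes S(i)\to X_{i+1}\otimes S(i+1)$ by $d(y\otimes s)=\sum\xi_\alpha y\otimes x_\alpha s$. Then $d^2=w\otimes z$ by (\ref{eq.delta}), so reduction modulo $z$ gives a complex of free $A$-modules. It is exact: if $du=zv$, then $zwu=d^2u=z\,dv$, whence $u=d(w^{-1}v)$. Therefore
$$
N:=\coker\bigl(d:X_{-1}\otimes A(-1)\to X_0\otimes A\bigr)
$$
has a minimal free resolution with terms $X_{-i}\otimes A(-i)$, $i\ge0$. By (\ref{eq.H}), $H^m(TN)=0$ for $m\ne0$, and $\dim H^0(TN)_{-i}=\dim X_{-i}$ for $i\ge n$.

Let $\eta:X\to(TN)^0$ correspond under (\ref{eq.adj}) to the identity map $X_0\to N_0$. It is injective in degree zero, hence injective by Lemma \ref{lem.Lambda}(2). By (\ref{eq.adj.d}), $\partial\eta$ corresponds to the map sending $y\in X_{-1}$ to the class of $d(y\otimes1)$ in $N$, which is zero. As $(TN)^{-1}=0$, this shows that $\eta$ embeds $X$ in $H^0(TN)$. The embedding is bijective in degrees $\le-n$ by the dimension count, and so in all degrees because $w$ is a unit.
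\end{pf}

\section{Smoothness and semisimplicity}

\begin{theorem}
\label{thm.main}
The quadric $Q$ is smooth if and only if $C(A)$ is semisimple. In that case $Q$ has global dimension $n-2$.
\end{theorem}
\begin{pf}
($\Rightarrow$)
By Lemma \ref{lem.Lambda}, it is enough to show that every $\Lambda$-module $X$ with finite dimensional components is projective. Let $N=N_X$, and choose $p$ such that $2p\ge n$ and $\Ext^{2p}_Q(\pi N,\pi N(-2p))=0$.

Multiplication by $w^p$ is an isomorphism of complexes $TN\to T(N(-2p))[2p]$. By Proposition \ref{prop.ext} it defines a class in $\Ext^{2p}_{\Gr A}(N,N(-2p))$, and by (\ref{eq.AZ}) this class restricts to zero on $N_{\ge m}$ for some $m\ge1$. Hence the inclusion $T(N_{\ge m})\to TN$ is null-homotopic, say equal to $\partial h+h\partial$.

Let $Z$ be the module of cycles in $(TN)^m$. Then $\partial h$ is the identity on $Z$, so $Z$ is a direct summand of $(TN)^{m-1}$. Thus every term to the right of $X$ in the exact sequence
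$$
0\to X\to(TN)^0\to\cdots\to(TN)^{m-1}\to Z\to0
$$
is projective. The sequence therefore splits, starting from the right, and $X$ is projective.

\smallskip
($\Leftarrow$)
If $C(A)$ is semisimple, then every short exact sequence of $\Lambda$-modules splits. So every complex of $\Lambda$-modules is homotopy equivalent to its cohomology.

\underline{Step 1.} $\Ext^{n-1}_Q(\pi M,\pi N)=0$ for $M,N\in\gr A$.

Put $N'=N(-2)$. By Lemma \ref{lem.bounded}, for all large $m$ we have $H^j(TN')=0$ whenever $j\ge m$. Also $M_{\ge m}$ has zero socle for large $m$. For such $m$, consider the following part of (\ref{eq.rings}):
$$
\Ext^n_{\Gr S}(M_{\ge m},N')\to\Ext^{n-1}_{\Gr A}(M_{\ge m},N)\to\Ext^{n+1}_{\Gr A}(M_{\ge m},N').
$$
The first term is zero by Section \ref{sect.regular}. The last is $[T(M_{\ge m}),TN'[n+1]]$ by Proposition \ref{prop.ext}. This is zero too, because the source lies in degrees $\ge m$ and the target is homotopy equivalent to a complex in degrees $<m$. So the middle term vanishes, and (\ref{eq.AZ}) gives the claim.

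\underline{Step 2.} The global dimension of $Q$ is at most $n-2$.

The right-hand side of (\ref{eq.AZ}) commutes with direct limits in $N$, so Step 1 holds for all $N\in\Gr A$. The objects $\pi A(j)$ generate $\Qcoh Q$, and their quotients have the form $\pi M$ with $M\in\gr A$. By Baer's criterion, every $\pi N$ has injective dimension at most $n-2$.

\underline{Step 3.} $\Ext^{n-2}_Q(\pi A,\pi A(j))\ne0$ for some $j$.

By (\ref{eq.rees}) there is a $j$ with $\Ext^{n-1}_{\Gr A}(k,A(j))\ne0$, and this group is a quotient of $\Ext^{n-2}_{\Gr A}(A_{\ge1},A(j))$. Again by (\ref{eq.rees}), $\Ext^{n-2}_{\Gr A}(A_{\ge m}/A_{\ge m+1},A(j))=0$ for all $m$. So the maps in the direct system (\ref{eq.AZ}) are injective, and its limit is non-zero.
\end{pf}

When $n=4$, the theorem says that if $C(A)$ is semisimple then $\Ext^3_Q$ vanishes on all of $\Qcoh Q$ while $\Ext^2_Q$ does not. The proof of ($\Rightarrow$) used only the vanishing of high Ext groups between noetherian objects, so that apparently weaker condition is also equivalent to smoothness.

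\section{Rulings}
\label{sect.rulings}

In this section $k$ is algebraically closed, $H_S(t)=(1-t)^{-4}$, and $A$ is a domain.

Let $\MM$ be the set of isomorphism classes of indecomposable graded maximal Cohen-Macaulay $A$-modules that are minimally generated by two elements of degree zero. By the Auslander-Buchsbaum formula \cite{J}, a non-zero $M\in\gr A$ is maximal Cohen-Macaulay exactly when it has projective dimension one over $S$. The rulings of $Q$ are, by their definition in \cite[Sect.~7.2]{SV}, indexed by $\MM$.

\begin{corollary}
If $Q$ is smooth, then $C(A)\cong M_2(k)\times M_2(k)$ and $Q$ has two rulings. Otherwise $Q$ has one ruling.
\end{corollary}
\begin{pf}
Let $X\ne0$ be a $\Lambda$-module with finite dimensional components, and keep the notation of Lemma \ref{lem.resolve}. Since $d^2=w\otimes z$, the maps $d$ are injective over $S$. Comparing growth gives $\dim X_i\le\dim X_{i+1}$, so by periodicity all $X_i$ have the same dimension $r$. The image of $d$ contains $X_0\otimes zS$, so there is a minimal resolution
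$$
0\to S(-1)^r\to S^r\to N_X\to0.
$$
If $r=1$, then $z$ is a product of two linear forms, which is impossible because $A$ is a domain. Hence $r\ge2$.

Now $H_{A^!}(t)=(1+t)^3(1-t)^{-1}$, so $\dim C(A)=\dim A^!_4=8$. By Wedderburn's theorem the simple $C(A)$-modules are two-dimensional. There are two of them if $C(A)$ is semisimple, in which case $C(A)\cong M_2(k)\times M_2(k)$, and one otherwise. In view of Theorem \ref{thm.main}, it remains to see that $X\mapsto N_X$ is a bijection from the isomorphism classes of modules with $r=2$ to $\MM$.

If $r=2$, then $N_X$ is a proper quotient of $A^2$ and embeds in $X_1\otimes A(1)$. It is therefore torsion-free of rank one, hence indecomposable, and lies in $\MM$. It determines $X$, because $X\cong H^0(TN_X)$.

Conversely, let $M\in\MM$ have minimal resolution $0\to F\xrightarrow{\phi}S^2\to M\to0$. As $z$ kills $M$, there is a map $\psi:S(-2)^2\to F$ such that $\phi\psi$ and $\psi\phi$ are multiplication by $z$. If some entry of $\psi$ were a non-zero scalar, its row would induce a surjection $M\to A$. This cannot happen, since $M$ is indecomposable and not cyclic. No row of $\psi$ is zero, so $F$ is generated in degree one. Thus $\phi=\sum\phi_\alpha\otimes x_\alpha$ and $\psi=\sum\psi_\alpha\otimes x_\alpha$ are linear.

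Put $X_i=F_1$ for odd $i$ and $X_i=k^2$ for even $i$, and let $\xi_\alpha$ act on these by $\phi_\alpha$ and $\psi_\alpha$ respectively. The equations $\phi\psi=z$ and $\psi\phi=z$ say that $R^\perp$ acts as zero and that $w$ acts as the identity map $X_i\to X_{i+2}$. So $X$ is a $\Lambda$-module with $r=2$ and $N_X\cong M$.
\end{pf}

\end{document}
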